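# The exact price of visibility in incentivized exploration

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planner recommends one of two actions to $N$ selfish agents, each of whom sees the actions of her earlier neighbours in a graph. Bahar, Smorodinsky and Tennenholtz gave an incentive-compatible, asymptotically optimal mechanism when at most $N^\beta$ agents have degree above $N^\alpha$ and $2\alpha+\beta<1$. We show that the true threshold is $\alpha+\beta<1$. More generally, we determine the worst-case regret for every prior, up to constant factors. If at most $s$ agents have degree above $d$, it is $\Theta(\min\{N,\ d(s+1),\ s+d^{K-1}\})$. For graphs with at most $m$ edges it is $\Theta(\min\{N,\ m^{1-1/K}\})$. Here $K\ge2$ is an explicit integer determined by the prior. In the remaining case, $K=1$, the regret is bounded on every graph.

## 1. Model and results

### 1.1 Model

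We use the model of [1], which extends [2]. Actions $a$ and $b$ have independent bounded rewards $X$ and $Y$, drawn once from a commonly known prior and normalized to lie in $[0,1]$. Write $\mu=\mathbb EY$. As in the positive results of [1], we assume throughout that
$$\mathbb EX>\mu,\qquad \mathbb P(X<\mu)>0 .$$
Atoms are allowed.

Agents $1,\dots,N$ arrive in this order. They are the vertices of an undirected graph $G$, which they know. Agent $v$ receives a private message from the planner and sees the actions, but not the rewards, of the set $B(v)$ of her earlier neighbours. She then picks an action to maximize her expected reward. The planner sees all past actions and rewards, and commits to a possibly randomized mechanism.

Put $\Delta=Y-X$, and define the **gain** of an event $F$ to be
$$\Gamma(F)=\mathbb E[\Delta\mathbf 1_F].$$
Let $\xi_v=1$ if $v$ plays $b$, and $\xi_v=0$ otherwise. We call $\xi_{B(v)}$ the *view* of $v$. A mechanism that recommends actions is **incentive compatible (IC)** if, when recommendations are followed,
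$$\Gamma(\xi_{B(v)}=w,\ \xi_v=1)\ \ge\ 0\ \ge\ \Gamma(\xi_{B(v)}=w,\ \xi_v=0)\qquad\text{for all }v,w. \tag{IC}$$
Any equilibrium with a richer message space also satisfies (IC), by averaging over messages. So our lower bounds cover all message spaces.

To verify (IC), it suffices to split each event into pieces and check the sign of the gain on each piece. A piece on which the recommended action is pointwise optimal automatically has the right sign.

The **regret** of a mechanism is the expectation of $N\max(X,Y)$ minus the total reward. Let $\operatorname{Reg}(G)$ be its infimum over IC mechanisms. For integers $d\ge1$ and $s\ge0$, put
$$R_N(d,s)=\max\{\operatorname{Reg}(G):\ G\text{ has $N$ vertices, at most $s$ of degree above }d\}.$$
Asymptotic optimality means regret $o(N)$. A mechanism has **deadline** $T$ if, almost surely, every agent after $T$ plays an optimal action. Its regret is then at most $T$. A deadline $o(N)$ gives the realization-by-realization form of asymptotic optimality used in [1].

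### 1.2 Previous results

Kremer, Mansour and Perry [2] found the optimal mechanism for the empty graph. It has bounded regret. For general graphs, Bahar, Smorodinsky and Tennenholtz [1, §§2.3–2.4] proved the following.

- If at most $N^\beta$ agents have degree above $N^\alpha$, there is an IC mechanism with deadline $O(N^{2\alpha+\beta})$. It does not need to know the arrival order in advance.
- Let $\bar y=\operatorname{ess\,sup}Y$. On the complete graph, asymptotic optimality is possible if and only if $\mathbb E[X\mid X<\bar y]\le\mu$.

The second result shows that the condition $2\alpha+\beta<1$ is tight at the single point $(\alpha,\beta)=(0,1)$.

To my knowledge these remain the best results for this model. Later work studies other information structures, including observation of the predecessor's action and reward [4], disclosure structures designed by the planner [5], and external information unknown to the planner [6].

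### 1.3 New results

Define
$$\rho=\frac{\mathbb E[\Delta^-\mathbf 1_{X<\bar y}]}{\mathbb E\Delta^+},\qquad K=\max\{1,\lceil\rho\rceil\}.$$
The denominator is positive because $\mathbb P(X<\mu)>0$. Since $\Delta\le0$ almost surely on $\{X\ge\bar y\}$,
$$\Gamma(X<\bar y)=(1-\rho)\,\mathbb E\Delta^+ . \tag{1}$$

Thus $K=1$ is the easy case noted in [1]. Agent 1 plays $a$, agent 2 plays $b$ exactly when $X<\bar y$, and all later agents are told an optimal action. The regret is at most 2 on every graph.

Every $K\ge2$ occurs for simple atomless priors. If $Y$ is uniform on $[0,1]$ and $\mathbb P(X\le x)=x^\theta$ with $\theta>1$, then $\rho=\mathbb EX^2/\mathbb E(1-X)^2=\theta(\theta+1)/2$.

All implied constants below depend only on the prior.

**Theorem 1.** *For every prior with $K\ge2$, and all $N,d\ge1$ and $s\ge0$,*
$$R_N(d,s)=\Theta\big(\min\{N,\ \ d(s+1),\ \ s+d^{K-1}\}\big).$$

**Corollary 2.** *Let $\alpha,\beta\ge0$, and consider the graphs in which at most $N^\beta$ agents have degree above $N^\alpha$. For a prior with $K\ge2$, asymptotic optimality is achievable on all these graphs if and only if*
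$$\alpha+\beta<1\qquad\text{or}\qquad\max\{\beta,\ (K-1)\alpha\}<1 .$$
*It is achievable on all these graphs for every prior if and only if $\alpha+\beta<1$.*

The bound $d(s+1)$ holds under weaker hypotheses. We only need to limit how many agents each agent sees, not how many see her.

**Theorem 3.** *Let $\kappa=\mathbb E(X-\mu)^+/\mathbb E(\mu-X)^+$. If $|B(v)|\le d$ for all but at most $s$ agents, there is an IC mechanism with deadline*
$$(2s+1)\lceil544\kappa^2d\rceil+s+2 .$$
*The mechanism is online: it knows the prior, $d$ and $s$, and learns $B(v)$ only when $v$ arrives.*

This improves the deadline $O(N^{2\alpha+\beta})$ of [1] to $O(N^{\alpha+\beta})$. In particular, maximum degree $o(N)$ suffices, whereas [1] needs maximum degree $N^\alpha$ with $\alpha<1/2$.

**Theorem 4.** *For every prior with $K\ge2$ and all $N,m\ge1$, the maximum of $\operatorname{Reg}(G)$ over graphs with $N$ vertices and at most $m$ edges is $\Theta(\min\{N,m^{1-1/K}\})$.*

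So $o(N^{K/(K-1)})$ edges always allow asymptotic optimality, and $O(N^{K/(K-1)})$ edges can prevent it.

The mechanism behind the bound $s+d^{K-1}$ and the upper bound in Theorem 4 uses the ordered graph in advance. I do not claim that these two bounds can be attained online. The lower bounds hold even for a planner who knows the ordered graph, so the threshold $\alpha+\beta<1$ is exact in both settings.

Section 2 proves the lower bound, Sections 3 and 4 give the two mechanisms, and Section 5 combines them.

## 2. Graphs that block exploration

Fix positive integers $n_1,n_2,\dots$. Let $H_0$ be the graph with no vertices. The ordered graph $H_k$ is laid out as
$$H^{(1)},\ v_1,\ H^{(2)},\ v_2,\ \dots,\ H^{(n_k)},\ v_{n_k}.$$
Each *block* $H^{(i)}$ is a copy of $H_{k-1}$. Each *monitor* $v_i$ is adjacent to all other vertices of $H_k$. There are no edges between different blocks. In particular, $H_1$ is a clique on $n_1$ vertices.

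A **certificate** for an ordered graph is a function $\Phi$ of the action vector $\xi$ that is a sum of terms of the forms
$$f(\xi_{B(v)})\,\xi_v\qquad\text{and}\qquad-f(\xi_{B(v)})\,(1-\xi_v),\qquad\text{with } f\ge0 .$$
By (IC), every certificate satisfies $\mathbb E[\Delta\,\Phi(\xi)]\ge0$ under every IC mechanism.

**Lemma 5.** *$H_k$ has a certificate with $\mathbf 1_{\xi\ne0}\le\Phi(\xi)\le k$ for all $\xi$.*

*Proof.* For $k=0$ take $\Phi=0$. For $k\ge1$, let $\Phi_i$ be the certificate of $H^{(i)}$ given by induction. Define three indicators:

- $I_i=1$ if someone in $H^{(i)}$ plays $b$;
- $Q_i=1$ if everyone before $H^{(i)}$ plays $a$;
- $T_i=1$ if $v_1,\dots,v_i$ all play $a$, with $T_0=1$.

Thus $I_i\le\Phi_i\le k-1$. Put
$$\Phi=\sum_i\Big[T_{i-1}\Phi_i\ -\ T_{i-1}(\Phi_i-Q_iI_i)(1-\xi_{v_i})\ +\ Q_i(1-I_i)\,\xi_{v_i}\Big].$$
The first term is a certificate because every agent in $H^{(i)}$ sees $v_1,\dots,v_{i-1}$. The other two are certificates because $v_i$ sees all her predecessors and $\Phi_i\ge Q_iI_i$.

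Using $T_i=T_{i-1}(1-\xi_{v_i})$ and $T_{i-1}Q_i=Q_i$, we get
$$\Phi=\sum_i(T_{i-1}-T_i)\Phi_i+\sum_iQ_i\big[I_i(1-\xi_{v_i})+(1-I_i)\xi_{v_i}\big].$$
All summands are nonnegative, and each sum has at most one nonzero summand. Hence $0\le\Phi\le(k-1)+1$.

If $\xi\neq0$, take the first $i$ with $I_i=1$ or $\xi_{v_i}=1$, so that $Q_i=1$. If exactly one of these two equalities holds, the second sum is 1. If both hold, then $T_{i-1}-T_i=1$ and $\Phi_i\ge1$. In either case $\Phi\ge1$. ∎

**Proposition 6.** *Suppose $1\le k<\rho$. There is $\gamma>0$, depending only on the prior and $k$, with the following property. If $H_k$ has $L$ vertices, and $G$ is obtained by truncating it to its first $N$ vertices or by appending isolated vertices up to $N$, then $\operatorname{Reg}(G)\ge\gamma\min\{N,L\}$.*

*Proof.* Take an IC mechanism on $G$. If $N<L$, extend it to $H_k$ by recommending to each further agent a best response to her view. This preserves (IC).

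Let $U$ be the event that nobody in $H_k$ plays $b$. By Lemma 5,
$$0\le\mathbb E[\Delta\Phi]\le k\,\mathbb E\Delta^+-\mathbb E[\Delta^-\mathbf 1_{U^c}].$$
Since $\Delta^-\le1$, it follows that
$$\mathbb P(U,\ X<\bar y)\ge\mathbb E[\Delta^-\mathbf 1_{X<\bar y}]-\mathbb E[\Delta^-\mathbf 1_{U^c}]\ge(\rho-k)\,\mathbb E\Delta^+=:\delta>0 .$$

The function $\varphi(x)=\mathbb E(Y-x)^+$ is positive for $x<\bar y$. Choose $\eta>0$ with $\mathbb P(X<\bar y,\ \varphi(X)<\eta)\le\delta/2$.

Nobody observes $Y$ until $b$ is played. So $U$ is determined by $X$ and the participants' random coins, which are jointly independent of $Y$. Each of the first $\min\{N,L\}$ agents therefore has expected regret at least
$$\mathbb E[\Delta^+\mathbf 1_U]=\mathbb E[\varphi(X)\mathbf 1_U]\ge\eta\delta/2 .\qquad∎$$

## 3. The decoy mechanism: proof of Theorem 3

Call the state **low** if $X<\mu$ and **high** otherwise. Put
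$$g=\mathbb E(\mu-X)^+,\qquad c=\mathbb E(X-\mu)^+,\qquad\lambda=2c/g=2\kappa .$$
Since $c-g=\mathbb EX-\mu>0$, we have $\lambda>2$. If an event $F$ is determined by the low/high type and the planner's coins, then
$$\Gamma(F)=g\,\mathbb P(F\mid\text{low})-c\,\mathbb P(F\mid\text{high}). \tag{2}$$

The mechanism of [1] pays a factor $d^2$ to ensure that no low-degree agent sees two explorers, since such an agent would infer that the state is low. We let agents see several explorers. To keep them obedient, we add a rare *decoy* in the high state, in which many agents play $b$.

Hiding an explorer at a random position is an idea from [3]. Dividing the low event into about $s$ shares, to survive high-degree agents, is an idea from [1].

### 3.1 One round

Set
$$M=\lceil136\lambda^2d\rceil,\qquad q=\frac{2\lambda-\frac12}{M},\qquad r=\frac1{2d},\qquad\omega=\Big(\frac{2q}{r}\Big)^2=16d^2q^2 .$$
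Then $dq\le1/136$, so $2q/r\le1$ and $\omega\le1/4$.

A *round* has $M$ slots, filled by consecutive agents with $|B(v)|\le d$. It may be cut short, and it is *complete* if all its slots are filled. We use three procedures, whose random choices are made for all $M$ slots at the start of the round.

- **Single.** One uniformly random slot is recommended $b$. The others are recommended $a$.
- **Cascade.** A uniformly random slot, the *leader*, is recommended $b$. So are all later slots, the *followers*. Earlier slots are recommended $a$.
- **Mark$(p)$.** Each slot is marked independently with probability $p$. An agent is recommended $b$ exactly when her slot is marked and nobody she sees has played $b$.

An **active round** runs as follows.

- In the low state, run Cascade or Mark$(q)$, each with probability $1/2$.
- In the high state, with probability $\omega/\lambda$ run Mark$(r)$, replacing it by Single if no slot is marked. With the remaining probability run Single.

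In the high state, a complete active round always tries $b$, because under Mark$(r)$ the first marked agent plays it.

**Lemma 7.** *Let $E$ be an event determined by the type and the coins used before the round, on which all earlier agents played $a$. Suppose that $\Gamma(E\cap\mathrm{low})=h$ and $\Gamma(E\cap\mathrm{high})=-\lambda h$ for some $h>0$. If an active round is run on $E$ with fresh coins, then the inequalities (IC), restricted to $E$, hold for every agent of the round.*

*Proof.* By (2), an event $F\subseteq E$ described by the course of the round satisfies
$$\Gamma(F)/h=\tfrac12\mathbb P_{\rm Cascade}(F)+\tfrac12\mathbb P_{{\rm Mark}(q)}(F)-\sigma\,\mathbb P_{\rm Single}(F)-\omega\,\mathbb P_{{\rm Mark}(r)}(F,\text{ some slot is marked}),$$
where $\sigma=\lambda-\omega+\omega(1-r)^M\in[\lambda-\frac14,\lambda]$. Fix an agent $v$ of the round.

*Recommendation $b$.* The pieces on which $v$ is a follower lie in the low state, and have nonnegative gain by (2). In every other case in which $v$ is recommended $b$, her view is all $a$. Under Mark$(q)$ this happens with probability at least $q(1-q)^d\ge q(1-dq)$. Under Mark$(r)$ it happens with probability at most $r$. So this remaining piece has
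$$\Gamma/h\ \ge\ \frac1{2M}+\frac q2(1-dq)-\frac\lambda M-\omega r=\frac1{4M}-\frac{17}2dq^2\ \ge\ \frac1{4M}-\frac{34\lambda^2d}{M^2}\ \ge\ 0 .$$

*Recommendation $a$.* Let $F_S\subseteq E$ be the event that $v$ is recommended $a$ and that $S$ is exactly the set of agents in $B(v)$ who played $b$. We may assume that $S$ consists of agents of the round. If $S\ne\emptyset$, then $F_S$ is impossible under Cascade.

If $S=\emptyset$, then
$$\Gamma(F_S)/h\le1-\sigma\Big(1-\frac{d+1}M\Big)<0,$$
because $\sigma\ge7/4$ and $(d+1)/M\le1/272$.

If $|S|=1$, then
$$\Gamma(F_S)/h\le\frac q2-\frac\sigma M=\frac{\lambda-\frac14-\sigma}M\le0 .$$

Finally, let $|S|=n\ge2$. If one member of $S$ sees another, then $F_S$ is also impossible under Mark$(q)$, so its gain is nonpositive. Otherwise, $F_S$ occurs under Mark$(r)$ whenever all members of $S$ are marked and all other agents of the round in $B(v)\cup\bigcup_{u\in S}B(u)$ are unmarked. Since $(1-r)^d\ge1/2$, this has probability at least
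$$r^n(1-r)^{d(n+1)}\ge\tfrac12(r/2)^n .$$
Under Mark$(q)$, the probability of $F_S$ is at most $q^n$. Hence
$$\Gamma(F_S)/h\le\tfrac12(r/2)^n\big[(2q/r)^n-\omega\big]\le0 .$$

None of these calculations depends on whether later slots are filled. ∎

### 3.2 Scheduling the rounds

Call $v$ a *hub* if $|B(v)|>d$. Agent 1 is recommended $a$, which is IC and reveals $X$. The remaining agents are divided into consecutive phases.

For a phase starting with agent $t$, let $U_t$ be the event that nobody before $t$ has played $b$. Put
$$D_t=-\Gamma(U_t),\qquad u_t=\Gamma(U_t\cap\text{low}).$$
Then $\Gamma(U_t\cap\text{high})=-(D_t+u_t)$. Initially $D_2=c-g$ and $u_2=g$.

Until $b$ is tried, the mechanism uses $X$ only through its type, so (2) applies to $U_t$. The numbers $D_t$ and $u_t$ are not random. The planner computes them from the prior and the part of the graph seen so far.

On $U_t^c$ the planner knows both rewards, and recommends an optimal action throughout the phase. The length of the phase and the recommendations on $U_t$ are as follows.

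1. **If $D_t\le0$,** this is the final phase. On $U_t$, agent $t$ is recommended $b$. All later agents are recommended an optimal action.

2. **If $D_t>0$ and $t$ is a hub,** the phase consists of $t$ alone. On $U_t$ she is recommended $a$.

3. **If $D_t>0$ and $t$ is not a hub,** the phase is a round. It ends after $M$ agents or just before the next hub, whichever comes first. Put
$$h=\min\Big\{\frac g{2s+1},\ \frac{D_t}{\lambda-1}\Big\}.$$
On $U_t$, make the round active with probability $h/u_t$ in the low state, and with probability $\lambda h/(D_t+u_t)$ in the high state. On the rest of $U_t$, recommend $a$ throughout the round.

*The probabilities are valid in the first $2s+1$ rounds.* Each round decreases $u_t$ by at most its value of $h$, which is at most $g/(2s+1)$. Phases of type 2 change neither $u_t$ nor $D_t$. So $u_t\ge h$ at the start of each of these rounds. It follows that $\lambda h=(\lambda-1)h+h\le D_t+u_t$.

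*There are at most $2s+1$ rounds.* Suppose a round starts at $t$ and the next phase starts at $t'$. Then
$$D_{t'}=D_t+\Gamma(U_t\setminus U_{t'}).$$
The low part of $U_t\setminus U_{t'}$ has gain at most $h$. The high part has gain at most 0, and exactly $-\lambda h$ if the round is complete. In particular, a complete round with $h=D_t/(\lambda-1)$ gives $D_{t'}\le0$.

Suppose that $D$ is still positive after $2s+1$ rounds. Then every complete round had $h=g/(2s+1)$. Each hub cuts short at most one round, so at least $s+1$ rounds were complete. Therefore
$$D\le(c-g)+g-\frac{(s+1)\lambda g}{2s+1}=c-\frac{2s+2}{2s+1}\,c<0,$$
a contradiction.

So, unless the agents run out first, the final phase starts by time $(2s+1)M+s+2$. After its first agent, everyone plays optimally. Since $M=\lceil544\kappa^2d\rceil$, this is the claimed deadline.

*Incentives.* On $U_t^c$, and after the first agent of the final phase, recommendations are pointwise optimal. In cases 1 and 2, agent $t$ has the all-$a$ view on $U_t$, and $\Gamma(U_t)=-D_t$ has the required sign. In case 3, Lemma 7 covers the active event. On the inactive part of $U_t$, every view is all $a$, and the gain is $-D_t+(\lambda-1)h\le0$.

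This proves Theorem 3. ∎

## 4. The ladder mechanism

**Proposition 8.** *Let $K\ge2$. If at most $s$ vertices of $G$ have degree above $d$, there is an IC mechanism with regret $O(s+d^{K-1})$. If $\rho$ is not an integer, it also has deadline $O(s+d^{K-1})$.*

As in [2], we explore successive quantile intervals of $X$, and pay for each with good news about $b$ found earlier. As in [1], an observer of a single explorer is kept indifferent. The new point is that each piece of good news can be used $K-1$ times before it leaks, and that this many uses are enough.

Put $k=K-1$. Append infinitely many isolated agents to $G$. We construct a mechanism on this infinite graph and restrict it to the first $N$ agents.

### 4.1 Choosing the explorers

Call an agent *ordinary* if her degree is at most $d$. A **$k$-ladder** is a sequence $e_1<\dots<e_k$ of ordinary agents such that, for each $i<k$, no agent in the interval $[e_{i+1},e_k]$ is adjacent to $e_i$. Its *span* is $[e_1,e_k]$.

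**Lemma 9.** *There are an ordinary agent $t_0\ge2$ and $k$-ladders $(e_{j,1},\dots,e_{j,k})$ for $j\ge1$ such that, with $t_j=e_{j,k}$:*

1. *$t_{j-1}<e_{j,1}$;*
2. *no agent in the span of ladder $j$ is adjacent to $t_0$ or to a member of an earlier ladder;*
3. *$t_j\le2+s+kj^2(d+2)^k$.*

*Proof.* We use a pigeonhole fact. If an interval contains $(f+1)\ell$ ordinary agents and at most $f$ agents are deleted, then some remaining subinterval contains $\ell$ ordinary agents. Indeed, $(f+1)(\ell-1)+f<(f+1)\ell$.

First, every interval with $(d+2)^{k-1}$ ordinary agents contains a $k$-ladder. This is trivial for $k=1$. For $k\ge2$, let $e_1$ be its first ordinary agent. At least $(d+1)(d+2)^{k-2}$ ordinary agents follow her in the interval. Delete her at most $d$ neighbours, and apply induction in a remaining subinterval with $(d+2)^{k-2}$ ordinary agents.

Now let $t_0$ be the first ordinary agent after agent 1. The agents chosen before ladder $j$ have at most $jkd$ neighbours in total. Take the shortest interval starting at $t_{j-1}+1$ that contains $(jkd+1)(d+2)^{k-1}$ ordinary agents. Delete those neighbours, and choose ladder $j$ in a remaining subinterval with $(d+2)^{k-1}$ ordinary agents. This gives properties 1 and 2.

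Step $j$ passes at most $jk(d+2)^k$ ordinary agents, and there are at most $s$ other agents in total. This gives property 3. ∎

### 4.2 Choosing the thresholds

Write $X=x(Z)$, where $x$ is the nondecreasing quantile function of $X$, and $Z$ is uniform on $(0,1)$ and independent of $Y$. The planner can generate $Z$ after seeing $X$, randomizing only at atoms. Let $\bar z=\mathbb P(X<\bar y)$, so that $\{Z\le\bar z\}=\{X<\bar y\}$ up to a null set. Define
$$A(z)=\mathbb E[\Delta^+\mathbf 1_{Z\le z}]=\int_0^z\mathbb E(Y-x(u))^+\,du,\qquad C(z)=-\Gamma(Z\le z)=\int_0^z(x(u)-\mu)\,du .$$

The function $A$ is continuous, nondecreasing and concave. It is positive for $z>0$, and $A(\bar z)=\mathbb E\Delta^+$.

The function $C$ is convex and 1-Lipschitz. It vanishes at 0 and is negative just to the right of 0. By (1), $C(\bar z)=(\rho-1)\mathbb E\Delta^+>0$. So $C$ has a unique zero $z_0\in(0,\bar z)$ and is strictly increasing on $[z_0,1]$.

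The function $\Psi=kA-C$ is concave, with
$$\Psi(z_0)=kA(z_0)>0,\qquad\Psi(\bar z)=(K-\rho)\,\mathbb E\Delta^+\ge0 .$$
With $\varepsilon=\min\{\Psi(z_0),1/2\}$, concavity gives
$$\Psi(z)\ge\varepsilon(\bar z-z)\qquad\text{for }z\in[z_0,\bar z]. \tag{3}$$

Set $z_{-1}=0$. For $j\ge1$, define $z_j\in[z_0,\bar z]$ by
$$C(z_j)=\min\{kA(z_{j-1}),\ C(\bar z)\}.$$
Since $\Psi\ge0$ on $[z_0,\bar z]$, this sequence is nondecreasing. If $z_j<\bar z$, then
$$z_j-z_{j-1}\ge C(z_j)-C(z_{j-1})=\Psi(z_{j-1}).$$
Together with (3), this yields
$$\bar z-z_j\le(1-\varepsilon)^j\qquad(j\ge0). \tag{4}$$
If $\rho<K$, then $\Psi$ is bounded away from zero on $[z_0,\bar z]$. In that case $z_J=\bar z$ for some $J$ depending only on the prior.

We also have
$$C(z_j)-C(z_{j-1})\le k\big(A(z_{j-1})-A(z_{j-2})\big)\qquad(j\ge1). \tag{5}$$
Indeed, if $z_{j-1}=\bar z$, the left side is zero. Otherwise $C(z_{j-1})=kA(z_{j-2})$, while $C(z_j)\le kA(z_{j-1})$.

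For $j\ge0$, let $S_j=\{z_{j-1}<Z\le z_j\}$. Note that $\Gamma(S_0)=0$. For $j\ge1$, split $S_j$ into events $S_{j,1},\dots,S_{j,k}$, given by intervals of $Z$, each with gain $-(C(z_j)-C(z_{j-1}))/k$.

By (5) and the continuity of $A$, there is $z_j'\in[z_{j-2},z_{j-1}]$ such that the event
$$W_j=\{z_{j-2}<Z\le z'_j,\ \Delta>0\}\subseteq S_{j-1}$$
satisfies
$$\Gamma(W_j\cup S_{j,i})=0\qquad(i=1,\dots,k). \tag{6}$$
Finally, put $O_j=\{Z\le z_{j-2},\ \Delta>0\}$. These events increase with $j$, and $O_j$ is disjoint from $W_j\cup S_j$.

### 4.3 The mechanism and its analysis

Agents before $t_0$ are recommended $a$. Agent $t_0$ is recommended $b$ exactly on $S_0$. For $j\ge1$, *stage $j$* consists of the agents in $(t_{j-1},t_j]$. In stage $j$:

- on $O_j$, everyone is recommended $b$;
- on $W_j\cup S_{j,i}$, the ladder member $e_{j,i}$ is recommended $b$;
- all other recommendations are $a$.

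On $\{Z\le z_{j-1}\}$, action $b$ has been tried before stage $j$. So the planner can tell whether $O_j$ or $W_j$ has occurred, and the mechanism is feasible.

**Incentives.** Agents up to $t_0$ have a constant view. They obey because $\mathbb E\Delta<0$ and $\Gamma(S_0)=0$.

Let $v$ be in stage $j$. On $O_j$ her recommendation is pointwise optimal, so we restrict attention to $O_j^c$. There, only $t_0$ and ladder members can have played $b$, and
$$\Gamma(O_j^c)=\mathbb E\Delta-\Gamma(O_j)<0. \tag{7}$$

*Case 1: $v<e_{j,1}$.* She is recommended $a$. Split $O_j^c$ into the following pieces:

- $\{Z\le z_{j-2},\ \Delta\le0\}$;
- the events $S_{j-1,i}$ for $1\le i\le k$, or the single event $S_0$ if $j=1$;
- $\{Z>z_{j-1}\}$.

On the first piece, $a$ is pointwise optimal. Each other piece has nonpositive gain, and the entire action history before $v$ is constant on it. Namely, only $e_{j-1,i}$ has played $b$ on $S_{j-1,i}$, only $t_0$ on $S_0$, and nobody on $\{Z>z_{j-1}\}$. So (IC) holds, whichever predecessors $v$ sees.

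*Case 2: $v=e_{j,i}$.* By Lemma 9 and the definition of a ladder, she sees neither $t_0$ nor any ladder member. Her view is therefore constant on $O_j^c$. The event on which she is recommended $b$ has gain zero by (6). Its complement in $O_j^c$ has negative gain by (7).

*Case 3: $e_{j,i}<v<e_{j,i+1}$.* She is recommended $a$. Among $t_0$ and the ladder members, she can see only $e_{j,i}$. If she does not see $e_{j,i}$, her view is constant on $O_j^c$ and (7) applies. If she does, her view splits $O_j^c$ into $W_j\cup S_{j,i}$ and its complement. These have zero and negative gain, respectively.

So the mechanism is IC.

**Regret.** In stage $j$, every agent plays optimally on $\{Z\le z_{j-2}\}$. On $\{Z>\bar z\}$ everyone plays $a$, which is almost surely optimal. By (4), an agent in stage $j\ge2$ therefore errs with probability at most $(1-\varepsilon)^{j-2}$. By Lemma 9, the regret is at most
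$$t_1+\sum_{j\ge2}t_j(1-\varepsilon)^{j-2}=O(s+d^k).$$
If $\rho$ is not an integer, then $\rho<K$ and $z_J=\bar z$. In that case $t_{J+1}=O(s+d^k)$ is a deadline. This proves Proposition 8. ∎

## 5. Proofs of Theorem 1, Corollary 2 and Theorem 4

Let $k=K-1$, so that $1\le k<\rho$. Proposition 6 applies both to $H_k$ and to the cliques $H_1$. Truncating a graph or appending isolated vertices preserves the degree and edge restrictions below.

**Proof of Theorem 1.** The upper bounds $O(d(s+1))$ and $O(s+d^k)$ are Theorem 3 and Proposition 8. The bound $N$ is trivial.

For the lower bound, put $\Lambda=\min\{d(s+1),d^k\}$. Then
$$\min\{d(s+1),\ s+d^k\}\le2\max\{s,\Lambda\}.$$
If $s\ge1$, a clique on $s$ vertices is admissible and forces regret $\Omega(\min\{N,s\})$. It remains to force regret $\Omega(\min\{N,\Lambda\})$.

If $k=1$, $s<k$ or $d<k$, then $\Lambda=O(d)$, and a clique on $d$ vertices suffices.

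Otherwise, take $H_k$ with
$$n_1=n:=\lfloor d/k\rfloor,\qquad n_2=\dots=n_k=p:=\min\big\{n,\ \lfloor(s/k)^{1/(k-1)}\rfloor\big\}\ge1 .$$
A vertex in an innermost copy of $H_1$ has degree $n-1+(k-1)p\le d$. The number of other vertices is
$$p+p^2+\dots+p^{k-1}\le kp^{k-1}\le s .$$
So the graph is admissible. It has at least $np^{k-1}=\Omega(\min\{d^k,ds\})=\Omega(\Lambda)$ vertices, and Proposition 6 completes the proof. ∎

**Proof of Corollary 2.** Take $d=\lfloor N^\alpha\rfloor$ and $s=\lfloor N^\beta\rfloor$. By Theorem 1, the worst-case regret is $\Theta(N^\tau)$, where
$$\tau=\min\big\{1,\ \alpha+\beta,\ \max\{\beta,(K-1)\alpha\}\big\}.$$
This gives the first claim, and shows that $\alpha+\beta<1$ suffices for every prior. If $\alpha+\beta\ge1$, then $\beta\ge1$ or $\alpha>0$, so $\tau=1$ once $K$ is large enough. Such priors exist by the example in §1.3. ∎

**Proof of Theorem 4.** For the upper bound, take $d=\lceil m^{1/K}\rceil$. At most $2m/d$ vertices have degree above $d$. Proposition 8 gives regret $O(m/d+d^{K-1})=O(m^{1-1/K})$.

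For the lower bound, take $H_k$ with all $n_j=n$. The graph $H_j$ has $L_j=n+\dots+n^j$ vertices, and its number of edges satisfies $m_j\le nm_{j-1}+nL_j$. By induction, $m_j\le jnL_j$. Hence
$$L_k\ge n^k,\qquad m_k\le k^2n^{k+1}.$$
If $m\ge k^2$, choose $n=\lfloor(m/k^2)^{1/(k+1)}\rfloor$. Proposition 6 then gives regret $\Omega(\min\{N,m^{k/(k+1)}\})$. If $m<k^2$, the required bound is $\Omega(1)$, which follows from the one-vertex clique. ∎

**Remark (deterministic planners).** Suppose $X$ is atomless, as in [1]. Then the ladder mechanism is already deterministic, and the decoy mechanism can be made so.

Generate all the decoy mechanism's coins from one uniform seed. Let $F_{\rm low}$ and $F_{\rm high}$ be the distribution functions of the atomless probability measures $(\mu-x)^+\,\mathbb P_X(dx)/g$ and $(x-\mu)^+\,\mathbb P_X(dx)/c$. Replace the seed by $F_{\rm low}(X)$ in the low state and by $F_{\rm high}(X)$ in the high state. The new seed is uniform under the corresponding weighted measure. So every event determined by the type and the seed keeps its gain, and the proof of Theorem 3 is unchanged.
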